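# The Higgs boson mass bound with five-loop QCD corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest Higgs boson mass $M_{\min}$ for which the self-coupling of the Standard Model (SM) stays non-negative up to the Planck scale. We determine the five-loop, $O(y_t^4\alpha_s^4)$, threshold correction to the self-coupling and the corresponding term of the effective potential. This is one order beyond the highest known term, and two orders beyond the Higgs mass matching of the most advanced stability analysis. We also find the terms with the highest power of the number of light quarks to all orders, in closed form. They have no infrared renormalon below dimension four. The four- and five-loop terms missing from the existing bound move it by up to 9 MeV each, and by $+2$ MeV in total. For a running top mass of 162.63 GeV and $\alpha_s(M_Z)=0.1180$ we obtain $M_{\min}=127.97$ GeV, with an estimated theoretical error of 0.11 GeV.

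## 1 Introduction

The measured Higgs boson mass lies within a few GeV of the value at which the SM vacuum ceases to be absolutely stable. Nearly the same value is predicted by asymptotic safety [2] and appears as the lower limit in minimal Higgs inflation [3]. Testing either connection requires a precise calculation of this mass.

Bezrukov, Kalmykov, Kniehl and Shaposhnikov [1] combined the $O(\alpha\alpha_s)$ matching corrections with three-loop running and reached a theoretical accuracy of 1.2 GeV. The two-loop matching was extended in [4] and completed in [5, 6], and ref. [5] quotes an error of 0.3 GeV. The leading three-loop corrections to the Higgs pole mass were found in [7, 8] and are included in the $\overline{\rm MS}$ parameters of [9]. These parameters underlie the most advanced determination of the bound, that of Hiller, Höhne, Litim and Steudtner [10]. The effective potential is known at leading order in QCD through four loops [11]. Three-loop electroweak corrections to the top quark matching have appeared recently [12, 13].

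Here we extend the leading QCD part of the matching of the self-coupling to five loops. We reduce it to the heavy-quark condensate, whose five-loop value was computed by Maier, Marquard and Schröder [14]. In a separate calculation, which does not use that result, we obtain the terms $y_t^4\alpha_s^n n_l^{n-1}$ for every $n$, where $n_l$ is the number of massless quarks. To our knowledge both results are new.

Section 2 presents the corrections and their effect on $M_{\min}$. Section 3 discusses the consequences for physics beyond the SM (BSM), and Section 4 concludes. Appendix A contains the derivations. Appendix B gives the beta functions and the response of $M_{\min}$ to them.

## 2 The stability bound

### 2.1 The benchmark mass

We write the quartic term of the potential as $\lambda(\Phi^\dagger\Phi)^2$ and use the $\overline{\rm MS}$ scheme. As in [1], $M_{\min}$ is the Higgs pole mass for which

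$$\lambda(\mu_0)=0,\qquad \beta_\lambda(\mu_0)=0 \tag{2.1}$$

at some scale $\mu_0$. This scale is of order $10^{18}$ GeV, so $M_{\min}$ is also the smallest mass for which $\lambda\ge0$ up to the Planck scale. The bound obtained from the effective potential is lower by 0.12 GeV [10].

### 2.2 Matching of the self-coupling

Let $v$ be the minimum of the full Landau-gauge effective potential, as in [7–9]. Define

$$m=\frac{y_tv}{\sqrt2},\qquad a=\frac{\alpha_s^{(6)}(\mu)}{\pi},\qquad L=\ln\frac{m^2}{\mu^2}.$$

The matching relation has the form

$$\lambda(\mu)=\frac{G_FM_H^2}{\sqrt2}-\frac{3y_t^4}{16\pi^2}\,w(a,L)+\dots,\qquad w=\sum_{n\ge0}a^nw_n(L). \tag{2.2}$$

The omitted terms contain $\lambda$, an electroweak gauge coupling, or further Yukawa couplings. The coefficient $w_n$ arises at $n+1$ loops. For $n_l=5$ we find

$$
\begin{aligned}
w_0&=-L,\qquad\qquad w_1=\tfrac23L+2L^2,\\
w_2&=1.2923+4.3708L+\tfrac56L^2-\tfrac{23}{6}L^3,\\
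w_3&=31.154+8.379L-26.922L^2-\tfrac92L^3+\tfrac{115}{16}L^4,
\end{aligned}\tag{2.3}
$$

and, at five loops,

$$\boxed{w_4=-360.7(1)-235.16L-61.80L^2+100.67L^3+\tfrac{145}{12}L^4-\tfrac{851}{64}L^5.} \tag{2.4}$$

The error in the constant comes from the rounding of the input.

The term $w_1$ is the $M_H\to0$ limit of the correction found in [1]. The term $w_2$ is contained in [7], and $w_3$ follows from the potential of [11]. Equation (2.4) is new. It includes all diagrams of order $y_t^4\alpha_s^4$, also those with several top loops. The corresponding term of the effective potential is

$$
\begin{aligned}
V^{(5)}=\frac{g_s^8m^4}{(16\pi^2)^5}\big[&1.8021\times10^6-2.01835\times10^6L+9.4837\times10^5L^2\\
&-3.35789\times10^5L^3+85870L^4-10212L^5\big].
\end{aligned}\tag{2.5}
$$

For general $n_l$ and every $n\ge1$, the highest power of $n_l$ in $w_n$ is

$$w_n=\frac{C_F}{4}\Big(-\frac{T_Fn_l}{3}\Big)^{n-1}r_n+O(n_l^{\,n-2}),$$

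$$\boxed{r_n=(n-1)!\,B_{n+1}+(-1)^n\left[\frac{A_{n+1}}{n(n+1)}-\frac{4R_{n+1}-(2+4L)R_n}{n}\right].} \tag{2.6}$$

Here $C_F=4/3$ and $T_F=1/2$, and $A_j$, $B_j$, $R_j$ are the coefficients of $u^j$ in

$$
\begin{aligned}
A(u)&=\frac{4(3-2u)^3(1-2u)^2(1+u)}{9(1-u)^3}\,\Omega(u),\\
R(u)&=\frac{2(3-2u)^2(1-2u)}{3(1-u)^2(2-u)}\,\Omega(u),\qquad
\Omega(u)=\frac{\Gamma(1-2u)}{\Gamma(1+u)\Gamma(1-u)^3},\\
B(u)&=12\,e^{(5/3-L)u}\,\frac{\Gamma(2-u)\Gamma(1+u)^3}{\Gamma(1+2u)} .
\end{aligned}\tag{2.7}
$$

Only the first term of (2.6) grows factorially. The singularities of the Borel transform are therefore those of $B(u)$: double poles at $u=-1,-2,\dots$ and simple poles at $u=2,3,\dots$. The first infrared pole, at $u=2$, corresponds to the gluon condensate and makes $M_H^2$ ambiguous only at order $\Lambda_{\rm QCD}^4/v^2$. The potential and the quark condensate have an additional pole at $u=1$, which cancels in (2.2). These statements concern the leading terms in $n_l$, which we do not use as a numerical approximation to the full coefficients.

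### 2.3 Value of $M_{\min}$

We take the numerical solution of the renormalization group (RG) equations from [10] and add the missing terms to first order.

Table I of [10] uses the central values $M_H=125.20$ GeV, $M_t=172.4$ GeV and $\alpha_s(M_Z)=0.1180$. When one parameter is varied at a time, the boundary of the region $\lambda>0$ lies at $M_H=127.97$ GeV, at $M_t=171.04$ GeV, or at $\alpha_s(M_Z)=0.1215$. Linear interpolation gives

$$M_{\min}=\left[127.97+2.04\,\frac{M_t-172.4\ {\rm GeV}}{\rm GeV}-0.79\,\frac{\alpha_s(M_Z)-0.1180}{0.001}\right]{\rm GeV}, \tag{2.8}$$

with slopes accurate to 1–2%. In that analysis the Higgs mass matching stops at three loops, and the QCD terms in the running of $\lambda$ and $y_t$ stop at four.

Our expansion uses the same scheme, so $w_3$ and $w_4$ can be added without conversion. We evaluate them at $\mu=m\simeq163$ GeV. The couplings of [9], evolved down from 200 GeV, are there $y_t=0.934$ and $a=0.0345$. At fixed running couplings,

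$$\delta M_{\min}=\frac{3y_t^2m^2}{8\pi^2M_{\min}}\,\delta w=6.9\ {\rm GeV}\times\delta w. \tag{2.9}$$

Table 1 collects these shifts and those from five-loop running, which are evaluated in Appendix B.

| Contribution | $\Delta M_{\min}$, MeV |
|---|---|
| Four-loop matching of $\lambda$ | $+8.8$ |
| Five-loop matching of $\lambda$ | $-3.5$ |
| Five-loop running of $\lambda$ | $-4$ |
| Five-loop running of $y_t$ | about $+0.6$ |
| Total | $+2$ |

*Table 1. Leading QCD contributions not contained in (2.8).*

The five-loop matching term is 40% of the four-loop one and has the opposite sign. The total is smaller than the rounding of (2.8).

The mass $M_t$ in (2.8) is the pole mass defined by a series truncated at four loops. The remainder of that series is about 0.3 GeV and is ambiguous by about 0.1 GeV [17]. Following [18], we avoid both effects by passing to the QCD running mass $\bar m_t=m_t(m_t)$. At the same order [16],

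$$M_t=\bar m_t\left(1+0.4244\,\alpha_s+0.8345\,\alpha_s^2+2.375\,\alpha_s^3+8.615\,\alpha_s^4\right),$$

where $\alpha_s=\alpha_s^{(6)}(\bar m_t)=0.1085$. Thus $M_t=172.4$ GeV corresponds to $\bar m_t=162.63$ GeV, and $\partial M_t/\partial\bar m_t=1.050$. Raising $\alpha_s(M_Z)$ by 0.001 at fixed $\bar m_t$ raises $M_t$ by 0.10 GeV. Including Table 1, we obtain

$$M_{\min}=\left[127.97+2.14\,\frac{\bar m_t-162.63\ {\rm GeV}}{\rm GeV}-0.59\,\frac{\alpha_s(M_Z)-0.1180}{0.001}\pm0.11\right]{\rm GeV}. \tag{2.10}$$

Table 2 itemizes the error. Its entries are estimates of missing orders, not rigorous limits.

| Source of uncertainty | Basis of estimate | $\Delta M_{\min}$, GeV |
|---|---|---|
| Leading QCD terms beyond five loops | five-loop entries of Table 1 | 0.01 |
| Other missing terms in the matching of $\lambda$ | known $O(y_t^6\alpha_s)$ term | 0.08 |
| Three-loop electroweak matching of $y_t$ | twice the gaugeless result | 0.06 |
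| Conversion to $\bar m_t$ | change of truncation | 0.04 |
| Other four-loop terms in the running | known four-loop term of $\beta_\lambda$ | 0.02 |
| Total, in quadrature | | 0.11 |
| Total, linear | | 0.21 |

*Table 2. Theoretical uncertainties in (2.10).*

The second line is the effect of the term $2764\,g_s^2y_t^4m^2/(16\pi^2)^3$ in $M_H^2$ [7].

The third line is based on [13], where the gaugeless three-loop terms lower $2^{-3/4}G_F^{-1/2}y_t$ by 15 MeV. This would lower $M_{\min}$ by 0.03 GeV. We do not add it to the central value, because [13] expands in pole masses and [9] in running parameters, and the two truncations differ at this same order. We double it to allow for that difference and for the electroweak gauge couplings.

For the fourth line we truncate at four loops either the series for $m_t(M_t)/M_t$ or the series for its square. With the QCD terms tabulated in [13], the resulting masses differ by 20 MeV.

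The total may be compared with 1.2 GeV in [1] and 0.3 GeV in [5], both quoted at fixed pole mass. Most of the reduction is due to the calculations [7–9, 13, 16] and to the use of $\bar m_t$. Our terms supply the first line of Table 2.

## 3 $M_{\min}$ and BSM physics

Asymptotic safety, under the assumptions of [2], requires $M_H=M_{\min}$ up to about 0.1 GeV [1]. For $M_H=125.20(11)$ GeV and $\alpha_s(M_Z)=0.1180(9)$, exact equality in (2.10) gives

$$\bar m_t=\left[161.34\pm0.05_{M_H}\pm0.25_{\alpha_s}\pm0.05_{\rm th}\right]{\rm GeV}. \tag{3.1}$$

Absolute stability requires $\bar m_t<161.39$ GeV, with the same errors. The cross-section value $M_t=172.4(7)$ GeV used in [10] gives $M_{\min}-M_H=2.8\pm1.6$ GeV, so it excludes neither possibility.

The lower bound from minimal Higgs inflation lies within about 0.2 GeV of $M_{\min}$. Its sensitivity to higher-dimensional operators is estimated at 0.6 GeV and may be larger [1]. The SM error in (2.10) is well below this model dependence.

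## 4 Conclusions

The leading QCD part of the relation between the Higgs boson mass and its self-coupling is now known through five loops, and its leading terms in $n_l$ are known to all orders. The added terms largely cancel in $M_{\min}$, so they confirm the central value of [10].

This is not a complete five-loop calculation in the SM. In particular, the dependence on $M_H/m_t$ is not included beyond three loops. The remaining theoretical error comes mainly from electroweak and mixed three-loop matching.

A $t\bar t$ threshold scan could give a short-distance top mass with an experimental error of about 7 MeV and a present theoretical error of about 35 MeV [19]. This corresponds to 0.08 GeV in $M_{\min}$. If $\alpha_s(M_Z)$ were also known to $10^{-4}$, equation (2.10) would test $M_H=M_{\min}$ to about 0.2 GeV.

## A QCD corrections to the Higgs self-coupling

### A.1 Reduction to the QCD vacuum energy

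We use the effective potential method, as in [4, 7]. In a constant background $\phi$, diagrams made of quarks, gluons and ghosts depend on $\phi$ only through $m=y_t\phi/\sqrt2$. Their sum is the renormalized vacuum energy $E(m)$ of QCD with one massive quark:

$$V=\tfrac12m_\phi^2\phi^2+\tfrac14\lambda\phi^4+E(m).$$

Put $\mathcal D=m\,\partial/\partial m$. Eliminating $m_\phi^2$ by means of $V'(v)=0$ gives

$$V''(v)=2\lambda v^2+v^{-2}\,\mathcal D(\mathcal D-2)E. \tag{A.1}$$

The pole mass squared differs from $V''(v)$ by the momentum-dependent part of the self-energy. For these diagrams that part is $O(y_t^2M_H^2)$, so it produces only terms containing $\lambda$ or at least six powers of $y_t$. The same is true of the top quark corrections to $v^{-2}=\sqrt2G_F$, because tadpoles are absent at the minimum of the full potential. Hence (A.1) gives all terms of order $y_t^4\alpha_s^n$ in (2.2).

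Define $f$, $k$ and $w$ by

$$E=\frac{3m^4}{16\pi^2}\,f,\qquad \mathcal DE=\frac{3m^4}{16\pi^2}\,4k,\qquad \mathcal D(\mathcal D-2)E=\frac{3m^4}{16\pi^2}\,8w .$$

Then (A.1) becomes (2.2). Since $\mathcal DL=2$,

$$k=f+\tfrac12\partial_Lf,\qquad w=k+\partial_Lk. \tag{A.2}$$

We write the RG equations as

$$\frac{da}{d\ln\mu^2}=-\beta(a),\qquad \frac{d\ln m}{d\ln\mu^2}=-\gamma(a),\qquad \frac{dE}{d\ln\mu^2}=\frac{3m^4}{16\pi^2}\,\eta(a),$$

where $\eta$ is the vacuum anomalous dimension [20]. In a mass-independent scheme $\mathcal D$ commutes with $d/d\ln\mu^2$. Applying it to the last equation, and using $dL/d\ln\mu^2=-(1+2\gamma)$, we get

$$(1+2\gamma)\,\partial_Lk=-\eta-4\gamma k-\beta\,\partial_ak. \tag{A.3}$$

Therefore, to all orders in $a$,

$$w=\frac{(1-2\gamma)k-\beta\,\partial_ak-\eta}{1+2\gamma}. \tag{A.4}$$

### A.2 The $O(y_t^4\alpha_s^4)$ correction

Differentiating with respect to $m$ inserts the mass operator, so $\mathcal DE=m\langle\bar tt\rangle$. For one massive flavour, eq. (3.27) of [14] gives

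$$
\begin{aligned}
4k(a,0)={}&4+\tfrac{40}3a+(132.723-9.27398\,n_l)\,a^2\\
&+(1320.23-134.592\,n_l+1.05832\,n_l^2)\,a^3\\
&+(17394.7-3448.7\,n_l+168.599\,n_l^2-1.88974\,n_l^3)\,a^4 .
\end{aligned}\tag{A.5}
$$

The condensate is printed in [14] with an overall minus sign. We fix the overall sign by the one-loop potential, $f=\frac32-L$. Through order $a^3$ we use the analytic coefficients of [14].

For $n_l=5$ and $L=0$, the RG functions (B.1) give

$$\eta+4\gamma k+\beta\,\partial_ak=1+\tfrac{16}3a+33.71252a^2+210.0466a^3+1827.997a^4 .$$

Dividing by $-(1+2\gamma)$ yields $\partial_Lk$. Higher derivatives follow by differentiating (A.3), which removes $\eta$. The coefficients of $\partial_L^jk$ at $L=0$ are:

| $j$ | $a^0$ | $a^1$ | $a^2$ | $a^3$ | $a^4$ |
|---|---|---|---|---|---|
| 0 | 1 | 10/3 | 21.58815 | 168.4312 | 1032.49 |
| 1 | −1 | −10/3 | −20.29585 | −137.2776 | −1393.203 |
| 2 | 0 | 4 | 74/3 | 145.6569 | 1158.040 |
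| 3 | 0 | 0 | −23 | −199.5 | −1281.631 |
| 4 | 0 | 0 | 0 | 172.5 | 1885.625 |
| 5 | 0 | 0 | 0 | 0 | −1595.625 |

By (A.2), the coefficient of $L^j$ in $w$ is the sum of rows $j$ and $j+1$, divided by $j!$. This gives (2.3) and (2.4).

The potential follows from $f=\sum_{j\ge0}(-\frac12\partial_L)^jk$, a finite sum at each order in $a$. The last column, with the normalization factor $3\cdot4^4$, gives (2.5).

As a check, the $a^3$ column, with the factor $3\cdot4^3$, gives

$$59367.0-54056.4L+27699.1L^2-9144L^3+1380L^4 .$$

This agrees with the four-loop potential in eq. (5.3) of [11].

### A.3 The $O(y_t^4\alpha_s^nn_l^{n-1})$ corrections

We use the bubble-chain method of [21], which was applied to moments of heavy-quark correlators in [22]. In $d=4-2\varepsilon$ Euclidean dimensions, a quark of mass $m$ contributes to the gluon polarization function

$$\Pi(p^2,m)=\frac{8g_{s,0}^2T_F\,\Gamma(\varepsilon)}{(4\pi)^{d/2}}\int_0^1dz\,z(1-z)\,[m^2+z(1-z)p^2]^{-\varepsilon}.$$

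At $n+1$ loops the highest power of $n_l$ comes from a ring of one top loop and $n-1$ massless loops:

$$E_n=\frac{d-1}{2}\,\frac{3C_F}{T_F}\int\frac{d^dp}{(2\pi)^d}\,\Pi(p^2,m)\,[-n_l\Pi(p^2,0)]^{n-1}. \tag{A.6}$$

Set

$$x=-\frac{T_Fn_la}{3},\qquad \rho=\frac{x}{\varepsilon+x},\qquad \ell=\ln\Big(1+\frac x\varepsilon\Big).$$

All expressions below are formal power series in $x$. To the required accuracy, charge renormalization reads

$$\frac{g_{s,0}^2}{(4\pi)^{d/2}}=\frac a4\,\frac{\mu^{2\varepsilon}e^{\gamma_E\varepsilon}}{1+x/\varepsilon}.$$

Each massless loop then gives

$$-n_l\Pi(p^2,0)=\rho\,\Delta(\varepsilon)\Big(\frac{\mu^2}{p^2}\Big)^{\varepsilon},\qquad \Delta=\frac{6e^{\gamma_E\varepsilon}\Gamma(1+\varepsilon)\Gamma(2-\varepsilon)^2}{\Gamma(4-2\varepsilon)}=1+\tfrac53\varepsilon+\dots$$

With $u=n\varepsilon$, the integrals over $p$ and $z$ are Euler beta functions:

$$
\begin{aligned}
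\Gamma(\varepsilon)\int_0^1dz\int\frac{d^dp}{\pi^{d/2}}\,&\frac{z(1-z)\,(p^2)^{\varepsilon-u}}{[m^2+z(1-z)p^2]^{\varepsilon}}\\
&=(m^2)^{2-u-\varepsilon}\,\frac{\Gamma(2-u)\,\Gamma(u+\varepsilon-2)\,\Gamma(u)^2}{\Gamma(2-\varepsilon)\,\Gamma(2u)} .
\end{aligned}\tag{A.7}
$$

The operator $\mathcal D(\mathcal D-2)$ multiplies this by $4(2-u-\varepsilon)(1-u-\varepsilon)$. It therefore replaces $\Gamma(u+\varepsilon-2)$ by $4\Gamma(u+\varepsilon)$ and removes the pole at $u=1$. Physically, that pole is proportional to $\phi^2$ and is absorbed by $m_\phi^2$.

Define

$$G(\varepsilon,u)=4(3-2\varepsilon)\,e^{2\gamma_E\varepsilon-(u+\varepsilon)L}\,\Delta^{u/\varepsilon-1}\,\frac{\Gamma(2-u)\Gamma(1+u+\varepsilon)\Gamma(1+u)^2}{\Gamma(2-\varepsilon)\Gamma(1+2u)},$$

$$P(\varepsilon)=(4-2\varepsilon)\,e^{(\gamma_E-L)\varepsilon}\,\Gamma(1+\varepsilon)=4-(2+4L)\varepsilon+\dots$$

The function $G$ is analytic at the origin. Substitution shows that its boundary values are the functions in (2.7):

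$$G(0,u)=B(u),\qquad G(\varepsilon,-\varepsilon)=A(\varepsilon),\qquad G(\varepsilon,0)=P(\varepsilon)R(\varepsilon).$$

The bare one-loop term of $w$ is $Z_m^{4-2\varepsilon}e^{(\gamma_E-L)\varepsilon}\Gamma(\varepsilon)$, so the mass counterterm contributes $(Z_m-1)P/\varepsilon$. At leading order in $n_l$ one has [21]

$$Z_m-1=-\frac{C_Fa}{4x}\,K[R(\varepsilon)\,\ell\,],$$

where $K$ takes the pole part in $\varepsilon$. The rings and this counterterm together contribute $(C_Fa/4x)\,S$ to $w$, with

$$S=\sum_{n\ge1}\frac{\rho^n}{n}\,\frac{G(\varepsilon,n\varepsilon)}{(n+1)\varepsilon}-\frac P\varepsilon\,K[R\,\ell\,]. \tag{A.8}$$

To extract the finite part, write

$$\frac{G(\varepsilon,u)}{u+\varepsilon}=\frac{A(\varepsilon)}{u+\varepsilon}+\frac{P(\varepsilon)R(\varepsilon)-A(\varepsilon)}{\varepsilon}+uH(\varepsilon,u).$$

The function $H$ so defined is analytic at the origin, and $H(0,u)=\sum_{j\ge0}B_{j+2}u^j$. We also have

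$$\sum_{n\ge1}\frac{\rho^n}{n}=\ell,\qquad \sum_{n\ge1}\frac{\rho^n}{n(n+1)}=1-\frac{\varepsilon\ell}{x}.$$

Inserting these in (A.8) gives

$$S=A(\varepsilon)\sum_{n\ge1}\frac{(-x)^n}{n(n+1)\,\varepsilon^{n+1}}+\frac P\varepsilon\,(1-K)[R\,\ell\,]+\varepsilon\sum_{n\ge1}\rho^nH(\varepsilon,n\varepsilon). \tag{A.9}$$

We now read off the coefficient of $x^n\varepsilon^0$ in each term.

1. The first term gives $(-1)^nA_{n+1}/[n(n+1)]$.
2. The coefficient of $x^n$ in $(1-K)[R\ell]$ is $(-1)^{n-1}(R_n+\varepsilon R_{n+1}+\dots)/n$. The second term thus gives $(-1)^{n-1}[4R_{n+1}-(2+4L)R_n]/n$.
3. The sum $\sum_{n\ge1} n^j\rho^n$ is a polynomial in $\rho/(1-\rho)=x/\varepsilon$, of degree $j+1$ and with leading coefficient $j!$. The third term is therefore finite and gives $(n-1)!\,B_{n+1}$.

The poles left in (A.9) do not depend on $L$, and the $\overline{\rm MS}$ counterterm of $\lambda$ removes them. Adding the three finite parts proves (2.6).

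### A.4 Explicit coefficients and comparison

The functions (2.7) can be expanded using

$$\ln\Omega(u)=\sum_{j\ge3}\frac{2^j-(-1)^j-3}{j}\,\zeta_j\,u^j,\qquad B(u)=\frac{12\,e^{(5/3-L)u}(1-u)}{\Omega(-u)} .$$

We find $r_1=2L+6L^2$, in agreement with $w_1$. At $L=0$ the next coefficients are

$$
\begin{aligned}
r_2&=16\zeta_3,\qquad\qquad r_3=-\tfrac{1208}{81}+\tfrac{76}{3}\zeta_3-63\zeta_4,\\
r_4&=-\tfrac{4792}{405}-\tfrac{116}{3}\zeta_3-\tfrac{678}{5}\zeta_4+\tfrac{2088}{5}\zeta_5=227.9463677,\\
r_5&=-\tfrac{93184}{3645}-\tfrac{48616}{135}\zeta_3+238\zeta_4+\tfrac{5688}{5}\zeta_5+580\zeta_3^2-2860\zeta_6 .
\end{aligned}
$$

The values of $r_2$ and $r_3$ agree with (A.4) and the three- and four-loop results of [14]. The value of $r_5$ is a six-loop prediction.

At five loops, consider the colour factor $C_FT_F^3n_l^3$. Its coefficients in $4k$, $\gamma$ and $\eta$ are $-11.3384529459$, $0.0347593341$ and $0.0002258951$, respectively [14, 24]. The four-loop coefficient of $C_FT_F^2n_l^2$ in $4k$ is $3.1749731363$. Equation (A.4) then gives

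$$\tfrac14(-11.3384529459+3.1749731363)-2(0.0347593341)-0.0002258951=-2.110614516 .$$

Equation (2.6) gives $-r_4/108=-2.110614516$. The two calculations are independent and agree to ten digits.

## B Beta functions

For six flavours, one of them massive, the RG functions are [14, 15, 24]

$$
\begin{aligned}
\beta&=\tfrac74a^2+\tfrac{13}{8}a^3-\tfrac{65}{128}a^4+\dots,\\
\gamma&=a+\tfrac{27}{8}a^2+4.838674a^3-4.50816a^4-9.76a^5+\dots,\\
\eta&=1+\tfrac43a+1.04585a^2-21.63586a^3-136.383a^4+\dots
\end{aligned}\tag{B.1}
$$

Since $V$ does not depend on $\mu$, the leading QCD part of $\beta_\lambda=d\lambda/d\ln\mu$ equals $-6y_t^4\eta/(16\pi^2)$; see also [23]. Its five-loop term is

$$\delta\beta_\lambda=2.0948\times10^5\,\frac{y_t^4g_s^8}{(16\pi^2)^5}. \tag{B.2}$$

This is the anomalous dimension of Baikov and Chetyrkin [15] in SM notation.

To find its effect on $M_{\min}$, let $\tau=\ln(\mu/163\ {\rm GeV})$. Because $\beta_\lambda(\mu_0)=0$, a first-order variation preserves criticality when $\delta\lambda(\mu_0)=0$. We neglect the influence of $\lambda$ on the other couplings, which begins at two loops. The linearized RG equation then requires a shift of the initial value by

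$$\delta\lambda=-\int_0^{\tau_0}F\,d\tau,\qquad F(\tau)=\delta\beta_\lambda(\tau)\,\exp\Big(-\int_0^\tau\frac{\partial\beta_\lambda}{\partial\lambda}\,d\tau'\Big). \tag{B.3}$$

With one-loop running, $F'=-\kappa F$, where

$$16\pi^2\kappa=88g_s^2-6y_t^2+48\lambda+\tfrac83g'^2 .$$

At $\tau=0$ we have $\lambda\simeq0.133$, $F=5.6\times10^{-6}$, $\kappa=0.77$ and $(1/\kappa)'=0.16$. The value of $F$ at $\tau_0$ is negligible, so integration by parts gives

$$\int F\,d\tau=\frac{F(0)}{\kappa(0)}+\int F\,(1/\kappa)'\,d\tau .$$

The term $88g_s^2$ dominates $\kappa$, and $1/g_s^2$ is linear in $\tau$, so $(1/\kappa)'$ is nearly constant. To about 10% accuracy,

$$\delta\lambda\simeq-\frac{5.6\times10^{-6}}{0.77\,(1-0.16)}=-8.7\times10^{-6},\qquad \delta M_{\min}\simeq\frac{v^2\,\delta\lambda}{M_{\min}}\simeq-4\ {\rm MeV}.$$

The same calculation for the four-loop term of $\eta$ gives $-0.02$ GeV, the size used in Table 2.

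Finally, the five-loop term of $\gamma$ raises $\ln y_t$ by

$$2\times9.76\int a^5\,d\tau\simeq\frac{9.76\,a^4}{7}=2\times10^{-6},$$

almost all of it close to the matching scale. From (2.8) and $\partial\ln y_t/\partial M_t=6.35\times10^{-3}\ {\rm GeV}^{-1}$ [9] we get $\partial M_{\min}/\partial\ln y_t\simeq320$ GeV. The resulting shift is about $+0.6$ MeV.

## References

[1] F. Bezrukov, M. Yu. Kalmykov, B. A. Kniehl and M. Shaposhnikov, *Higgs boson mass and new physics*, arXiv:1205.2893.

[2] M. Shaposhnikov and C. Wetterich, arXiv:0912.0208.

[3] F. Bezrukov and M. Shaposhnikov, arXiv:0710.3755; arXiv:0904.1537.

[4] G. Degrassi et al., arXiv:1205.6497.

[5] D. Buttazzo et al., arXiv:1307.3536.

[6] A. V. Bednyakov, B. A. Kniehl, A. F. Pikelner and O. L. Veretin, arXiv:1507.08833.

[7] S. P. Martin and D. G. Robertson, arXiv:1407.4336.

[8] S. P. Martin, arXiv:2203.05042.

[9] S. P. Martin and D. G. Robertson, arXiv:1907.02500; Z. Alam and S. P. Martin, arXiv:2211.08576.

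[10] G. Hiller, T. Höhne, D. F. Litim and T. Steudtner, *Vacuum stability in the Standard Model and beyond*, arXiv:2401.08811.

[11] S. P. Martin, *Four-loop Standard Model effective potential at leading order in QCD*, arXiv:1508.00912.

[12] D. Gaggero and C. Williams, arXiv:2609.40229.

[13] M. A. Bezuglov, B. A. Kniehl and O. L. Veretin, arXiv:2612.33744.

[14] A. Maier, P. Marquard and Y. Schröder, *Heavy-quark condensate and vacuum energy anomalous dimension at five loops*, arXiv:2605.10635.

[15] P. A. Baikov and K. G. Chetyrkin, *QCD vacuum energy in 5 loops*, PoS RADCOR2017 (2018) 025.

[16] P. Marquard, A. V. Smirnov, V. A. Smirnov, M. Steinhauser and D. Wellmann, arXiv:1606.06754.

[17] M. Beneke, P. Marquard, P. Nason and M. Steinhauser, arXiv:1605.03609.

[18] S. Alekhin, A. Djouadi and S. Moch, arXiv:1207.0980; I. Masina, arXiv:1209.0393.

[19] M. M. Defranchis, J. de Blas, A. Mehta, M. Selvaggi and M. Vos, arXiv:2503.18713.

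[20] V. P. Spiridonov and K. G. Chetyrkin, Sov. J. Nucl. Phys. 47 (1988) 522.

[21] A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95 (1984) 277; D. J. Broadhurst, Z. Phys. C 58 (1993) 339.

[22] A. G. Grozin and C. Sturm, hep-ph/0412040; D. Boito, V. Mateu and M. V. Rodrigues, arXiv:2106.05660.

[23] K. G. Chetyrkin and M. F. Zoller, arXiv:1604.00853.

[24] P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, arXiv:1402.6611; arXiv:1606.08659, and references therein.
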